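\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bA}{{\bf A}}
\newcommand{\DA}{D_{\bf A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Optimal localization in magnetic quantum dots]{Optimal localization of massless Dirac fermions in magnetic quantum dots without rotational symmetry}
\author{Claude}
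\date{Autonomous unpublished manuscript}
\subjclass{Primary 81Q10; Secondary 35B40}
\keywords{Dirac operator, magnetic field, Gaussian decay, Agmon estimate}

\begin{document}

\begin{abstract}
We determine how fast the discrete eigenfunctions of a planar massless Dirac operator decay when the magnetic field is $B_0+b$ and both $b$ and the electric potential $V$ vanish at infinity. If $b$ and $V$ are analytic in the angular variable in a strip of half-width $\tau$, the eigenfunctions are $O(e^{-\alpha B_0|\bx|^2/4})$ for every $\alpha<1-e^{-2\tau}$. No rotational symmetry, radial regularity or decay rate is required of the fields, and the threshold $1-e^{-2\tau}$ is optimal. We also find the optimal rate, with its constant, for Gevrey and more general classes of angular regularity, and for measurable fields with an arbitrary prescribed decay. The same results hold for magnetic Schr\"odinger operators.
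\end{abstract}

\maketitle

\section{Introduction}
At low energy the electrons in graphene obey a massless Dirac equation in the plane. Electrostatic wells alone do not trap such particles, and De Martino, Dell'Anna and Egger \cite{DDE} proposed to use inhomogeneous magnetic fields instead. In their quantum dot a constant field $B_0>0$ is modified near the origin, which produces bound states with energies between the Landau levels.

K\"onenberg and Stockmeyer \cite{KS} studied these states for general magnetic and electric perturbations $b$ and $V$ vanishing at infinity. They showed that the states decay faster than any exponential. They also obtained Gaussian decay under three further hypotheses: $b$ is radial, $V$ is entire in the angular variable, and so is $\partial_rV$. This leaves two questions. Does Gaussian decay survive when the magnetic field is not symmetric? And what are the true rates, with or without angular regularity?

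We answer both questions. Our main result is that analyticity of $b$ and $V$ in an angular strip $|\operatorname{Im}\theta|<\tau$ suffices for Gaussian decay, and that the best Gaussian exponent is $(1-e^{-2\tau})B_0/4$. This is one case of a formula that turns angular regularity into spatial decay. A second formula gives the best rate when only the size of $b$ and $V$ is known. Both rates are attained, to leading order in the exponent, by purely electric and by purely magnetic dots.

\section{Results}
Let $\sigma_1,\sigma_2$ be the first two Pauli matrices and $\bp=-\ri\nabla$. In $L^2(\R^2;\C^2)$ we consider
\[
H=\DA+V,\qquad \DA={\boldsymbol\sigma}\cdot(\bp-\bA),\qquad \operatorname{curl}\bA=B,
\]
with $\bA\in L^p_{\rm loc}(\R^2;\R^2)$ for some $p>2$. We keep the two basic assumptions of \cite{KS}.
\begin{itemize}
\item[(A1)] $B=B_0+b$ with $B_0>0$, $b\in L^q_{\rm loc}(\R^2;\R)$ for some $q>1$, and $\|\one_{\{|\bx|>R\}}b\|_\infty\to0$ as $R\to\infty$.
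\item[(A2)] $V\in L^p_{\rm loc}(\R^2;\R)$ for some $p>2$, and $\|\one_{\{|\bx|>R\}}V\|_\infty\to0$ as $R\to\infty$.
\end{itemize}
By \cite{KS}, $H$ is then essentially self-adjoint on $C_0^\infty$, and its essential spectrum is the set of Landau levels
\[
\Sigma:=\{\pm\sqrt{2nB_0}\,:\,n\in\N_0\}.
\]
By a \emph{bound state} we mean an eigenfunction of $H$ whose eigenvalue is not in $\Sigma$.

We begin with fields that have no regularity. An \emph{envelope} is a nondecreasing unbounded function $\lambda:[0,\infty)\to[0,\infty)$. Under (A1) and (A2) the following condition holds for some envelope.
\begin{itemize}
\item[(D$_\lambda$)] There are $C_0,R_0$ such that $|b(\bx)|+|V(\bx)|\le C_0e^{-\lambda(|\bx|)}$ for $|\bx|>R_0$.
\end{itemize}
We set
\begin{equation}\label{dlambda}
d_\lambda(r):=\inf\Big\{\frac{B_0}{4}\sum_{k=0}^K(\rho_{k+1}-\rho_k)^2+\sum_{k=1}^K\lambda(\rho_k)\Big\},
\end{equation}
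where the infimum runs over all $K\ge0$ and $0=\rho_0\le\rho_1\le\dots\le\rho_{K+1}=r$.

\begin{theorem}\label{T1}
Assume (A1), (A2) and (D$_\lambda$), and let $\Psi$ be a bound state. Then, for every $\alpha<1$,
\[
|\Psi(\bx)|=O\big(e^{-\alpha d_\lambda(|\bx|)}\big),\qquad|\bx|\to\infty .
\]
\end{theorem}

\begin{remark}\label{examples}
One always has $d_\lambda(r)/r\to\infty$, so Theorem \ref{T1} contains \cite[Theorem 2]{KS}. Here are some examples, with $\beta,\delta>0$ (see Appendix \ref{appB}):
\begin{align*}
\lambda(r)&=\beta\log(1+r): & d_\lambda(r)&\sim r\sqrt{\beta B_0\log r},\\
\lambda(r)&=\delta r^\beta,\ \beta<2: & d_\lambda(r)&\sim\tfrac{2}{2+\beta}\sqrt{\delta B_0}\;r^{1+\beta/2},\\
\lambda(r)&=\delta r^2: & d_\lambda(r)&=\tfrac12\big(\sqrt{\delta^2+\delta B_0}-\delta\big)r^2 .
\end{align*}
For Schr\"odinger operators, Cornean and Nenciu \cite{CN} proved superexponential decay, and faster decay under stronger conditions on the perturbations. Our proof uses their gauge-covariant comparison with the constant field, as does the one in \cite{KS}. What is new in Theorem \ref{T1} is the exact rate.
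\end{remark}

We turn to angular regularity. Let $\hat f(r,n)$, $n\in\Z$, be the Fourier coefficients of $\theta\mapsto f(r\cos\theta,r\sin\theta)$. Our main theorem reads as follows.

\begin{theorem}\label{T2}
Assume (A1) and (A2). Suppose that, for some $\tau,C_0,R_0>0$,
\begin{equation}\label{analytic}
|\hat b(r,n)|+|\hat V(r,n)|\le C_0e^{-\tau|n|},\qquad r>R_0,\ n\in\Z .
\end{equation}
Let $\Psi$ be a bound state. Then, for every $\alpha<1-e^{-2\tau}$,
\[
|\Psi(\bx)|=O\big(e^{-\alpha B_0|\bx|^2/4}\big),\qquad|\bx|\to\infty .
\]
For every $\tau$, this statement is false if $1-e^{-2\tau}$ is replaced by a larger number.
\end{theorem}

\begin{remark}
Condition \eqref{analytic} holds if, for large $r$, the functions $b$ and $V$ have uniformly bounded analytic continuations to $|\operatorname{Im}\theta|<\tau$. Hypotheses (A3) and (A4) of \cite{KS} (radial $b$, entire $V$) imply \eqref{analytic} for every $\tau$. Letting $\tau\to\infty$ we recover \cite[Theorem 3]{KS} with a pointwise bound and without its hypothesis (A5) on $\partial_rV$, and we extend it to non-radial $b$.
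\end{remark}

\begin{remark}
Erd\H{o}s \cite{Erd} discovered the role of angular analyticity for Schr\"odinger operators with radial fields, and he showed that some such condition is needed for Gaussian decay. Nakamura \cite{Nak} introduced Agmon weights that depend on the radius and on the angular momentum. This idea was taken up in \cite{Sor,KS}, and we use it too. For non-radial perturbations of Dirac operators, \cite{CPS} proves decay away from the classically allowed annulus of each angular momentum channel. It does not give the decay from one channel to the next that is needed here. Related semiclassical estimates are found in \cite{GRV,Del}. To our knowledge, even for Schr\"odinger operators, neither the best exponent for finite $\tau$ nor Gaussian decay for non-radial $b$ with no decay rate and no radial regularity was known.
\end{remark}

The upper bound in Theorem \ref{T2} belongs to a whole scale of results. A \emph{weight} is a continuous concave function $\omega:[0,\infty)\to[0,\infty)$, differentiable on $(0,\infty)$, with $\omega(0)=0$ and $\omega(t)/\log t\to\infty$ as $t\to\infty$. It is nondecreasing and subadditive. We extend it evenly to $\R$ and consider the following condition.
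\begin{itemize}
\item[(R$_\omega$)] There are $C_0,R_0$ such that $|\hat b(r,n)|+|\hat V(r,n)|\le C_0e^{-\omega(n)}$ for $r>R_0$ and $n\in\Z$.
\end{itemize}
We set
\begin{equation}\label{domega}
\gamma(s):=\inf_{t>0}\Big(\frac{\omega(t)}{t}+\frac{t}{8s}\Big),\qquad
d_\omega(r):=\frac12\int_0^{B_0r^2/2}\big(1-e^{-2\gamma(s)}\big)\,ds .
\end{equation}

\begin{theorem}\label{T3}
Assume (A1), (A2) and (R$_\omega$), and let $\Psi$ be a bound state. Then, for every $\alpha<1$,
\[
|\Psi(\bx)|=O\big(e^{-\alpha d_\omega(|\bx|)}\big),\qquad|\bx|\to\infty .
\]
\end{theorem}

For $\omega(t)=\tau t$ we have $\gamma\equiv\tau$ and $d_\omega(r)=(1-e^{-2\tau})B_0r^2/4$. For the Gevrey weight $\omega(t)=\tau t^a$, $0<a<1$, the infimum is attained at $t^{2-a}=8(1-a)\tau s$, and
\[
d_\omega(r)\sim\frac{(2-a)^2}{8(1-a)}\big(4(1-a)\tau B_0r^2\big)^{1/(2-a)} .
\]
Our last result says that all these rates are optimal.

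\begin{theorem}\label{T4}
Let $d=d_\lambda$ for an envelope $\lambda$, or $d=d_\omega$ for a weight $\omega$. There are bounded $b,V$ satisfying (A1), (A2) and (D$_\lambda$), respectively (R$_\omega$), and a bound state $\Psi$ with energy in $(0,\sqrt{2B_0})$, such that
\[
e^{\alpha d(|\bx|)}\Psi\notin L^2(\R^2;\C^2)\qquad\text{for every }\alpha>1 .
\]
There is such an example with $b=0$, and there is one with $V=0$.
\end{theorem}

Theorem \ref{T2} is the case $\omega(t)=\tau t$ of Theorems \ref{T3} and \ref{T4}.

\begin{remark}
Take $\lambda$ to grow very slowly. By Theorem \ref{T4} and \eqref{dupper} below, (A1) and (A2) alone imply no bound $e^{-g(|\bx|)|\bx|}$ with a fixed $g\to\infty$. The examples rest on repeated scattering under the magnetic barrier, a mechanism known in the physics of hopping conduction \cite{SE}. Optimality refers to the leading order of the exponent. We do not study lower order terms, nor the effect of finitely many angular derivatives.
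\end{remark}

\begin{remark}
The four theorems also hold for $(\bp-\bA)^2+V$ and eigenvalues $\mu\notin B_0(2\N_0+1)$, apart from the energy interval and the last sentence in Theorem \ref{T4}. Indeed, let $\psi$ be an eigenfunction, $E^2=\mu-B_0$ and $\Pi=(p_1-A_1)+\ri(p_2-A_2)$. We have $\Pi^*\Pi=(\bp-\bA)^2-B$ and $\Pi\Pi^*=(\bp-\bA)^2+B$ as forms \cite[Section 4]{KS}. So $(\psi,\Pi\psi/E)$ solves the Dirac equation with energy $E\in\C\setminus\Sigma$ and potential $\operatorname{diag}((b+V)/E,0)$, and Proposition \ref{P} below applies. Conversely, the components of the purely magnetic examples in Theorem \ref{T4} are eigenfunctions of $(\bp-\bA)^2\mp b$.
\end{remark}

\noindent
{\it Plan of the article}: Section \ref{prelim} reduces the upper bounds to an estimate for solutions outside a disc. Theorems \ref{T1}, \ref{T3} and \ref{T4} are proved in Sections \ref{superex}, \ref{gauss} and \ref{optimal}. Two appendices contain elementary computations with the rate functions.

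\section{Preliminaries}\label{prelim}
After a dilation we may assume that $B_0=2$, and we do so from now on.

\subsection{Exterior solutions}
Theorems \ref{T1} and \ref{T3} are special cases of the next statement. Complex potentials and uniform constants will be needed in Section \ref{optimal}.

\begin{proposition}\label{P}
Fix an envelope $\lambda$, numbers $C_0>0$, $R_0\ge1$, $\alpha\in(0,1)$, and a compact set $\cE\subset\C\setminus\Sigma$. On $\Omega=\{|\bx|>R_0\}$ let $b$ be real-valued and $V$ be $\C^{2\times2}$-valued, and assume (D$_\lambda$) with these constants. Let $\bA\in L^p_{\rm loc}(\Omega;\R^2)$, $p>2$, have curl $2+b$. Suppose that $\Psi\in L^2(\Omega;\C^2)$ solves $(\DA+V-E)\Psi=0$ in the sense of distributions, with $E\in\cE$. Then
\begin{equation}\label{Pbound}
|\Psi(\bx)|\le C\|\Psi\|\,e^{-\alpha d(|\bx|)},\qquad|\bx|\ge R_0+2,
\end{equation}
holds
\begin{itemize}
\item[(a)] with $d=d_\lambda$;
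\item[(b)] with $d=d_\omega$, if (R$_\omega$) also holds with the constants $C_0,R_0$.
\end{itemize}
The constant $C$ depends only on $\lambda,C_0,R_0,\alpha,\cE$ and, in (b), on $\omega$.
\end{proposition}

\subsection{Gauge transformations}\label{gauge}
Let $2<p<\infty$. On a simply connected domain, two vector potentials in $L^p_{\rm loc}$ with the same curl differ by $\nabla g$ with a real $g\in W^{1,p}_{\rm loc}$ \cite{Lei}. Passing to the universal cover, we see that outside a disc they differ by $\nabla g+c\nabla\theta$ with $c\in\R$. The integer part of $c$ can be gauged away. By ellipticity the solutions in Proposition \ref{P} lie in $W^{1,q}_{\rm loc}$ for some $q>1$, so the product rule applies to $e^{\ri g}\Psi$. We may thus change the gauge without changing $|\Psi|$.

For bounded $b$ we use the transversal gauge with base point $\bx$,
\begin{equation}\label{trans}
{\bf a}_{\bx}(\by):=(\by-\bx)^\perp\int_0^1b(\bx+t(\by-\bx))\,t\,dt,\qquad\bz^\perp:=(-z_2,z_1).
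\end{equation}
In the gauge $(\by-\bx)^\perp+{\bf a}_{\bx}(\by)$ the coefficients of the equation are bounded on the unit disc around $\bx$, uniformly in $|\bx|\ge R_0+1$. Interior elliptic estimates in $H^1$ and then in $W^{1,4}$ show that $\Psi$ is continuous and that
\begin{equation}\label{local}
|\Psi(\bx)|\le C\|\Psi\|_{L^2(\{|\by-\bx|<1\})},\qquad|\bx|\ge R_0+1 .
\end{equation}

\subsection{The rate functions}\label{rates}
Rescaling the points in \eqref{dlambda} shows that $d_\lambda$ is nondecreasing. Clearly $d_\lambda(r)\le r^2/2$ and
\begin{equation}\label{triangle}
d_\lambda(r)\le d_\lambda(\rho)+\lambda(\rho)+\tfrac12(r-\rho)^2,\qquad0\le\rho\le r .
\end{equation}
In \eqref{dlambda}, either one step has length at least $r/4$, or the steps starting beyond $r/2$ have total length at least $r/4$. Since $\lambda+\ell^2/2\ge\ell\sqrt{2\lambda}$, we get $d_\lambda(r)\ge\min\{r^2/32,\frac r4\sqrt{2\lambda(r/2)}\}$. Hence $d_\lambda(r)/r\to\infty$.

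For a weight $\omega$ let $\tau_\omega:=\lim_{t\to\infty}\omega(t)/t=\inf_{t>0}\omega(t)/t$. The function $\gamma$ is nonincreasing with limit $\tau_\omega$. The function
\begin{equation}\label{Gamma}
\Gamma(\rho):=2\rho\,\gamma(\rho^2)=\inf_{\ell>0}\Big(\frac\ell2+\frac{\omega(2\rho\ell)}{\ell}\Big)
\end{equation}
is nondecreasing. It tends to infinity, because $\Gamma(\rho)\ge\min\{L/2,\omega(2\rho L)/L\}$ for every $L>0$. These monotonicity properties show that $\gamma$ is integrable at $0$ and locally Lipschitz, with $2s|\gamma'(s)|\le\gamma(s)$. Moreover,
\begin{equation}\label{dasym}
d_\omega(r)\sim
\begin{cases}
\frac12(1-e^{-2\tau_\omega})r^2,&\tau_\omega>0,\\[2pt]
\int_0^{r^2}\gamma(s)\,ds=\int_0^r\Gamma(\rho)\,d\rho,&\tau_\omega=0 .
\end{cases}
\end{equation}
In particular $d_\omega(r)/r\to\infty$. As $d_\omega$ is a concave increasing function of $r^2$, we also have $d_\omega(r-1)\sim d_\omega(r)$.

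\section{Super-exponential localization}\label{superex}
Let $\bA_0(\by)=\by^\perp$ and let $G_0(\bx,\by;E)$ be the kernel of $(D_{\bA_0}-E)^{-1}$. For every $\alpha_1<1$,
\begin{equation}\label{green}
|G_0(\bx,\by;E)|\le C|\bx-\by|^{-1}e^{-\alpha_1|\bx-\by|^2/2},\qquad E\in\cE .
\end{equation}
For real $E$ this is shown in \cite[Appendix A]{KS}, by expressing $e^{|\bx-\by|^2/2}G_0$ through the confluent hypergeometric functions $U(c,1,t)$ and $U(c+1,2,t)$ at $t=|\bx-\by|^2$. The computation is the same for complex $E\notin\Sigma$, and the asymptotics of $U$ as $t\to0$ and $t\to\infty$ \cite[Section 13.5]{AS} are locally uniform in $c$.

\begin{proof}[Proof of Proposition \ref{P}(a)]
Let $\|\Psi\|=1$ and $\alpha<\alpha_1<1$. Extend $V$ by zero to the disc $\{|\bx|\le R_0\}$. Extend $b$ there by a constant in $[0,2]$, chosen so that the vector potentials of the extended field are gauge equivalent to $\bA$ on $\Omega$. Then $|b|+|V|\le Ce^{-\lambda(|\bx|)}$ on all of $\R^2$. Let $\zeta$ be a smooth cutoff that vanishes for $|\bx|\le R_0+1$ and equals $1$ for $|\bx|\ge R_0+2$. By \eqref{local}, $\Psi_1:=\zeta\Psi$ and $(\nabla\zeta)\Psi$ are bounded by a constant.

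Fix $\bx$ and pass to the gauge $\bA_0+{\bf a}_{\bx}$. The equation becomes
\[
(D_{\bA_0}-E)\Psi_1=({\boldsymbol\sigma}\cdot{\bf a}_{\bx}-V)\Psi_1-\ri({\boldsymbol\sigma}\cdot\nabla\zeta)\Psi .
\]
Let $\rho_{\bx\by}$ be the distance from the origin to the segment $[\bx,\by]$. By \eqref{trans},
\[
|{\bf a}_{\bx}(\by)|+|V(\by)|\le C(1+|\bx-\by|)e^{-\lambda(\rho_{\bx\by})}.
\]
We apply $G_0$ to the equation, using a cutoff at infinity which can be removed thanks to \eqref{green}. Both sides of the resulting identity are continuous, and evaluation at $\bx$ gives
\begin{equation}\label{integral}
|\Psi_1(\bx)|\le C\int k(\bx-\by)\Big(e^{-\lambda(\rho_{\bx\by})}|\Psi_1(\by)|+\one_{\{|\by|\le R_0+2\}}\Big)d\by,
\end{equation}
where $k(\bz):=(1+|\bz|^{-1})e^{-\alpha_1|\bz|^2/2}$.

Put $d_N:=\min\{d_\lambda,N\}$ and $Q_N:=\sup_{\bx}e^{\alpha d_N(|\bx|)}|\Psi_1(\bx)|<\infty$. We have $|\bx|-|\bx-\by|\le\rho_{\bx\by}\le\min\{|\bx|,|\by|\}$. Hence \eqref{triangle} and the monotonicity of $d_\lambda$ yield
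\[
d_N(|\bx|)\le d_N(|\by|)+\lambda(\rho_{\bx\by})+\tfrac12|\bx-\by|^2 .
\]
Inserting this in \eqref{integral}, we find
\[
e^{\alpha d_N(|\bx|)}|\Psi_1(\bx)|\le C+CQ_N\int k(\bz)\,e^{\alpha|\bz|^2/2}\,e^{-(1-\alpha)\lambda((|\bx|-|\bz|)_+)}\,d\bz .
\]
By dominated convergence, the coefficient of $Q_N$ is at most $1/2$ for $|\bx|\ge R$, where $R$ depends only on the data. For $|\bx|\le R$ the left side is at most $Ce^{R^2/2}$. Thus $Q_N$ is bounded independently of $N$, and \eqref{Pbound} follows.
\end{proof}

\section{Gaussian localization}\label{gauss}
If $b$ is not radial, the non-radial part of its vector potential is in general unbounded. A complex rotation then no longer changes $H$ by a relatively compact term, and the argument that gives decay in the angular momentum in \cite{Nak,KS} is not available. We replace the Fourier modes $e^{\ri j\theta}$ by the functions that are covariantly constant along the circles of quantized flux. These functions form a Riesz basis, in which $H$ is a relatively small perturbation of a direct sum of radial operators. One Agmon estimate then gives the decay in the radius and in the index $j$ at the same time.

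Throughout this section $\alpha\in(0,1)$ is fixed. If $\tau_\omega>0$, then $\omega(t)\ge\tau_\omega t$, and by \eqref{dasym} we may replace $\omega$ by $\tau_\omega t$. We therefore assume that
\begin{equation}\label{cases}
\omega(t)=\tau|t|\qquad\text{or}\qquad\tau_\omega=0 .
\end{equation}
The three lemmas stated below are proved in Subsection \ref{lemmas}.

\subsection{Polar coordinates}
Give $\T=\R/2\pi\Z$ the measure $d\theta/2\pi$. The substitution $\Psi=(2\pi r)^{-1/2}(u_1,-\ri e^{\ri\theta}u_2)$ maps $L^2(\R^2;\C^2)$ unitarily onto $L^2(\R^+\times\T;\C^2)$. It turns $\DA$ into
\begin{equation}\label{polar}
\sigma_2(-\ri\partial_r-A_r)+\sigma_1\frac{\Phi+\ri\partial_\theta}{r},\qquad\Phi:=rA_\theta-\tfrac12,
\end{equation}
where $A_r,A_\theta$ are the polar components of $\bA$. The potential $V$ turns into a matrix $v$ whose entries are those of $V$ multiplied by $1$ or $\pm\ri e^{\mp\ri\theta}$. So $v$ still satisfies (D$_\lambda$) and (R$_\omega$), with a larger constant. For $m\in\R$ we set
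\[
K_m:=-\ri\sigma_2\partial_r+\sigma_1W_m,\qquad W_m(r):=r-\frac mr .
\]

\begin{lemma}\label{radial}
There are $R_1\ge1$ and $C$, depending only on $\alpha$ and $\cE$, with the following property. Let $m\in\R$ and $E\in\cE$, and let $F$ be real and locally Lipschitz on $[R_1,\infty)$ with $|F'|\le\alpha|W_m|$. Then
\[
\|(1+|W_m|)e^Fu\|\le C\|e^F(K_m-E)u\|
\]
for all $u\in H^1(\R^+;\C^2)$ with compact support in $[R_1,\infty)$.
\end{lemma}

\subsection{A basis adapted to the flux}\label{flux}
For a scalar or matrix function $f$ on $\T$ put
\[
[f]:=\sum_{n\in\Z}(1+|n|)e^{\alpha\omega(n)}|\hat f(n)| .
\]

\begin{lemma}\label{basis}
There are $\eps_0,C>0$, depending only on $\alpha$ and $\omega$, with the following property. Let $\phi_j\in C^1(\T;\R)$, $j\in\Z$, satisfy $[\phi_{j+1}'-\phi_j']\le\eps_0$, and set $e_j(\theta):=e^{\ri j\theta+\ri\phi_j(\theta)}$. Let $g\in L^2(\T)$. Then:
\begin{itemize}
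\item[(a)] $\frac12\|g\|^2\le\sum_j|\sps{e_j}{g}|^2\le2\|g\|^2$.
\item[(b)] Let $q_j>0$ satisfy
\begin{equation}\label{temperate}
q_j\le(1+|j-k|)^2e^{\alpha^3\omega(j-k)}q_k,\qquad j,k\in\Z .
\end{equation}
Then, for any functions $f_j$ with $\sup_j[f_j]<\infty$,
\[
\sum_jq_j^2|\sps{e_j}{f_jg}|^2\le C\sup_j[f_j]^2\sum_jq_j^2|\sps{e_j}{g}|^2 .
\]
\end{itemize}
\end{lemma}

Only the increments of the phases are required to be small. The phases themselves may be unbounded in $j$.

The Fourier coefficients of $b$ and $v$ are at most $C\min\{e^{-\lambda(r)},e^{-\omega(n)}\}$. Hence
\[
\eps=\eps(R):=\esssup_{r>R}\big([b(r,\cdot)]+[v(r,\cdot)]\big)\to0,\qquad R\to\infty,
\]
at a rate that depends only on the data. We take $R\ge\max\{2,R_0,R_1\}$ so large that $2\eps\le\min\{1,\eps_0\}$. Put $\beta(s,\theta):=\frac12b(\sqrt s,\theta)$ for $s>R^2$ and $\beta(s,\theta):=0$ for $s\le R^2$. By Subsection \ref{gauge} we may assume that, for $r>R$, we have $A_r=0$ and $\Phi=\Phi(r^2,\theta)$, where
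\[
\Phi(s,\theta)=\Phi_0+\int_0^s(1+\beta(t,\theta))\,dt,\qquad s\in\R,
\]
and $\Phi_0$ is a real constant. In this gauge $u\in H^1_{\rm loc}$.

Let $m_j\in\R$ be the unique number for which the mean of $\Phi(m_j,\cdot)$ over $\T$ equals $j$. Then $|m_j-m_k|\le(1-\eps)^{-1}|j-k|$. We define
\[
e_j(\theta):=\exp\Big(\ri\int_0^\theta\Phi(m_j,\theta')\,d\theta'\Big).
\]
These functions have the form in Lemma \ref{basis}, with $\phi_j'=\Phi(m_j,\cdot)-j$. The difference $\phi_{j+1}'-\phi_j'$ is the mean-free part of $\int_{m_j}^{m_{j+1}}\beta(t,\cdot)\,dt$. So $[\phi_{j+1}'-\phi_j']\le2\eps$, and the lemma applies.

The reason for this choice is the identity
\[
\frac{\Phi(r^2,\cdot)+\ri\partial_\theta}{r}\,e_j=\frac{\Phi(r^2,\cdot)-\Phi(m_j,\cdot)}{r}\,e_j=W_{m_j}(r)\big(1+\beta_j(r,\cdot)\big)e_j .
\]
Here $\beta_j(r,\theta)$ is the average of $\beta(\cdot,\theta)$ between $m_j$ and $r^2$, so that $[\beta_j(r,\cdot)]\le\eps$. The operator on the left is symmetric in $L^2(\T)$. Therefore the coefficients $U_j(r):=\sps{e_j}{u(r,\cdot)}\in\C^2$ satisfy
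\begin{equation}\label{system}
(K_{m_j}-E)U_j=-\sigma_1W_{m_j}\sps{e_j}{\beta_ju}-\sps{e_j}{vu},\qquad r>R .
\end{equation}
The unbounded factor $W_{m_j}$ on the right is the one that Lemma \ref{radial} gains.

\subsection{Agmon-type estimate}
With $s=r^2$ we define
\begin{equation}\label{F}
F(r,m):=\int_0^s\gamma(t)\,dt+\int_s^m\Big(\gamma(s)-\frac12\Big|\log\frac\mu s\Big|\Big)_+d\mu,\qquad m\in\R,
\end{equation}
where the last integrand is zero for $\mu\le0$. This integrand has compact support, so $\sup_mF(r,m)$ is locally bounded in $r>0$.

\begin{lemma}\label{weight}
Assume \eqref{cases}. As $r\to\infty$ we have, uniformly in $m,m'\in\R$,
\begin{align*}
|\partial_rF(r,m)|&\le(1+o(1))|W_m(r)|,\\
|F(r,m)-F(r,m')|&\le(1+o(1))\,\omega(m-m').
\end{align*}
Moreover, $\inf_mF(r,m)\sim d_\omega(r)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P}(b)]
For $\delta\in(0,1)$ and $N>0$ set
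\[
F_j:=\min\{\alpha^4F(\cdot,m_j),N\},\qquad p_j:=\frac{e^{F_j}}{1+\delta|j|},\qquad q_j:=(1+|W_{m_j}|)\,p_j .
\]
By concavity, $\omega(m_j-m_k)\le(1-\eps)^{-1}\omega(j-k)$. If $R$ is large, Lemma \ref{weight} thus gives
\[
|F_j'|\le\alpha|W_{m_j}|,\qquad|F_j-F_k|\le\alpha^3\omega(j-k)\qquad\text{on }[R,\infty).
\]
There we also have $|W_{m_j}-W_{m_k}|\le|j-k|$. Hence $(q_j(r))_j$ satisfies \eqref{temperate} for every $r\ge R$. From \eqref{system} and Lemma \ref{basis}(b) we obtain, for almost every $r>R$,
\[
\sum_jp_j^2\,|(K_{m_j}-E)U_j|^2\le C\eps^2\sum_jq_j^2\,|U_j|^2 .
\]
Let $\zeta$ be the piecewise linear function that equals $1$ on $[R+1,R']$ and vanishes outside $[R,R'+1]$. We apply Lemma \ref{radial} to each $\zeta U_j$ and sum over $j$:
\[
\sum_j\|q_j\zeta U_j\|^2\le C\eps^2\sum_j\|q_j\zeta U_j\|^2+C\sum_j\|p_j\zeta'U_j\|^2 .
\]
Here $C$ does not depend on $R,R',\delta,N$. The sums are finite by Lemma \ref{basis}(a), since the $q_j$ are bounded on $\operatorname{supp}\zeta$ uniformly in $j$.

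We now fix $R$ so that also $C\eps^2\le1/2$, and absorb the first term on the right. As $p_j\le e^N$, the contribution of $[R',R'+1]$ vanishes when $R'\to\infty$. On $[R,R+1]$ the $p_j$ are bounded uniformly in $j,\delta,N$. Letting $\delta\to0$ and $N\to\infty$, and using Lemma \ref{basis}(a) on both sides, we get
\[
\int_{R+1}^\infty e^{2\alpha^4\inf_mF(r,m)}\|u(r,\cdot)\|^2\,dr\le C\|\Psi\|^2 .
\]
By Lemma \ref{weight}, $\|e^{\alpha^5d_\omega}\Psi\|\le C\|\Psi\|$. Together with \eqref{local} and $d_\omega(r-1)\sim d_\omega(r)$, this gives \eqref{Pbound} with $\alpha^6$ in place of $\alpha$. Since $\alpha\in(0,1)$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Lemmas \ref{radial}, \ref{basis} and \ref{weight}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{radial}]
Write $W=W_m$, $g=e^Fu$ and $f=e^F(K_m-E)u$. Then
\begin{equation}\label{conj}
g_1'+(W-F')g_1-Eg_2=f_2,\qquad-g_2'+(W+F')g_2-Eg_1=f_1 .
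\end{equation}
We multiply these equations by $W\overline{g_1}$ and $W\overline{g_2}$, take real parts and integrate. Since $|W'|=|2-W/r|\le2+|W|$ for $r\ge1$, we get
\[
(1-\alpha)\|Wg\|^2\le\big(\|f\|+|E|\,\|g\|\big)\|Wg\|+\tfrac12\int(2+|W|)|g|^2 .
\]
Thus $\|(1+|W|)g\|\le C(\|f\|+\|g\|)$. For $L=2C$ this implies
\begin{equation}\label{apriori}
\|(1+|W|)g\|\le2C\big(\|f\|+\|\one_{\{|W|\le L\}}g\|\big).
\end{equation}

Suppose that the lemma is false. Then there is a sequence of data $(m,E,F,g)$ along which $\inf\operatorname{supp}g\to\infty$, $\|(1+|W|)g\|=1$ and $\|f\|\to0$. We may take $F$ constant to the left of $\operatorname{supp}g$. By \eqref{apriori}, $\|\one_{\{|W|\le L\}}g\|$ stays away from zero, which forces $m\to+\infty$. In the variable $x=r-\sqrt m$ we have $|W|\ge|x|$, and $W\to2x$ locally uniformly. By \eqref{conj} the functions $g$ are bounded in $H^1(\R)$.

Along a subsequence, $E$ converges in $\cE$, $g$ converges weakly in $H^1$ and locally uniformly to a nonzero function, and $F'$ converges weakly in $L^2_{\rm loc}$. We denote the limits by the same letters and normalize $F(0)=0$, so that $|F(x)|\le\alpha x^2$. Then $y:=e^{-F}g$ solves
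\[
y_1'+2xy_1=Ey_2,\qquad-y_2'+2xy_2=Ey_1,\qquad e^{-\alpha x^2}y\in L^2(\R).
\]
As $E\ne0$, the function $y_1$ is a nonzero solution of $-y_1''+(4x^2-2)y_1=E^2y_1$. At each end of the line such a solution is either $O(|x|^Ce^{-x^2})$ or at least $|x|^{-C}e^{x^2}$ in modulus \cite[Chapter 19]{AS}. The second case is excluded because $\alpha<1$. So $y_1$ is an eigenfunction of the harmonic oscillator, and $E^2\in4\N_0$. This contradicts $E\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basis}]
\emph{Step 1: an oscillatory integral.} Let $\varphi\in C^1(\T;\R)$ satisfy $[\varphi']\le1-\alpha$. We claim that
\begin{equation}\label{osc}
\Big|\int_\T e^{\ri n(\theta+\varphi(\theta))}f(\theta)\,\frac{d\theta}{2\pi}\Big|\le C(1+|n|)e^{-\alpha^2\omega(n)}[f],\qquad n\in\Z .
\end{equation}
It suffices to treat $n\ge1$. We shift the contour by means of an almost analytic extension, in the spirit of \cite{Dyn}. Put $t_0:=0$ and $t_k:=\alpha\omega'(|k|)$ for $k\ne0$. For $t\ge0$ define
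\[
\tilde f(\theta,t):=\sum_k\hat f(k)\,e^{\ri k\theta-k\min\{t,t_k\}},
\]
and define $\tilde\varphi$ in the same way. By concavity $|k|t_k\le\alpha\omega(k)$. Hence $|\tilde f|\le[f]$ and $|\partial_t\tilde\varphi|\le1-\alpha$, so that
\[
\big|e^{\ri n(\theta+\ri t+\tilde\varphi)}\big|\le e^{-\alpha nt}.
\]
The operator $\mathcal D:=\partial_t-\ri\partial_\theta$ annihilates $\theta+\ri t$, and for almost every $t$
\[
\mathcal D\tilde f=\sum_{k:\,t_k<t}k\hat f(k)\,e^{\ri k\theta-kt_k}.
\]
For $k\ne0$ concavity also gives $\alpha\omega(n)\le\alpha\omega(k)+t_k(n-|k|)$. If $t_k<t$, the number $|k|t_k-\alpha\omega(k)$ is therefore at most $\min\{0,nt-\alpha\omega(n)\}$, and so at most $\alpha nt-\alpha^2\omega(n)$. It follows that
\[
|\mathcal D\tilde f|\le[f]\,e^{\alpha nt-\alpha^2\omega(n)},\qquad|\mathcal D\tilde\varphi|\le e^{\alpha nt-\alpha^2\omega(n)} .
\]
Let $J(t)$ be the mean over $\T$ of $e^{\ri n(\theta+\ri t+\tilde\varphi)}\tilde f$. Then $J'(t)$ is the mean of $\mathcal D$ applied to this function, so $|J'(t)|\le(1+n)[f]e^{-\alpha^2\omega(n)}$. At $t=\omega(1)$ we have $|J(t)|\le[f]e^{-\alpha n\omega(1)}\le[f]e^{-\alpha\omega(n)}$. Integrating from $0$ to $\omega(1)$ proves \eqref{osc}.

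\emph{Step 2: the Gram matrix.} For matrices indexed by $\Z$ put
\[
\|Z\|_*:=\sum_n(1+|n|)^2e^{\alpha^3\omega(n)}\sup_j|Z_{j,j+n}| .
\]
This norm is submultiplicative. It dominates the operator norm on $\ell^2$, and on every weighted space $\ell^2(q_j^2)$ with weights as in \eqref{temperate}. Let $\eps_0\le1-\alpha$. For $n=k-j\ne0$ we have
\[
\overline{e_j}\,e_k=e^{\ri n(\theta+\varphi)},\qquad\varphi:=(\phi_k-\phi_j)/n,\qquad[\varphi']\le\eps_0 .
\]
Since $\omega(n)/\log n\to\infty$, \eqref{osc} shows that the matrix $Z_{jk}:=\sps{e_j}{f_je_k}$ satisfies
\begin{equation}\label{Z}
\|Z\|_*\le C\sup_j[f_j].
\end{equation}
Next, $e^{\ri n(\theta+\varphi)}(1+\varphi')$ has mean zero, so $\sps{e_j}{e_k}=-\sps{e_j}{\varphi'e_k}$ for $j\ne k$. By \eqref{osc} the Gram matrix $\mathcal G:=(\sps{e_j}{e_k})$ satisfies $\|\mathcal G-1\|_*\le C\eps_0\le1/2$ for small $\eps_0$. Hence $\|\mathcal G^{-1}\|_*\le2$. Moreover, $Tc:=\sum_kc_ke_k$ defines an operator $T:\ell^2\to L^2(\T)$ with $\frac12\le T^*T=\mathcal G\le2$.

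\emph{Step 3: completeness.} For $N\in\N$ and $t\in[0,1]$ let $T_{N,t}$ be the operator built from the phases $t\phi_{j(N)}$, where $j(N):=\max\{-N,\min\{j,N\}\}$. These phases satisfy the hypothesis of the lemma, so $T_{N,t}^*T_{N,t}\ge1/2$. Only finitely many of them are distinct, so $T_{N,t}$ is norm continuous in $t$. As $T_{N,0}$ is unitary, the method of continuity shows that $T_{N,1}$ is onto. Thus $\|T_{N,1}^*g\|^2\ge\frac12\|g\|^2$ for all $g$.

Let $g=fe_0$ with a trigonometric polynomial $f$. By \eqref{osc} the entries of $T_{N,1}^*g$ are dominated by a square summable sequence that does not depend on $N$. They agree with those of $T^*g$ for $|j|\le N$. Hence $\|T^*g\|^2\ge\frac12\|g\|^2$. Such $g$ are dense, so (a) holds and $T$ is invertible.

Finally, $g=T\mathcal G^{-1}T^*g$, and so $(\sps{e_j}{f_jg})_j=Z\mathcal G^{-1}T^*g$. Now (b) follows from \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weight}]
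When we differentiate \eqref{F} in $s$, the derivative of the first integral cancels the boundary term of the second. The $s$-derivative of the last integrand is at most $|\gamma'(s)|+1/(2s)$ in modulus. Hence
\[
|\partial_rF(r,m)|\le2r|m-s|\Big(|\gamma'(s)|+\frac1{2s}\Big)=\big(1+2s|\gamma'(s)|\big)|W_m(r)| .
\]
The infimum over $m$ is attained at $m=se^{-2\gamma(s)}$, and
\[
\inf_mF(r,m)=\int_0^s\gamma(t)\,dt-s\Big(\gamma(s)-\frac{1-e^{-2\gamma(s)}}2\Big).
\]
If $\omega(t)=\tau|t|$, then $\gamma\equiv\tau$ and $0\le\partial_mF\le\tau$, and all three claims follow.

Let $\tau_\omega=0$ and write $\gamma=\gamma(s)$. Then $2s|\gamma'|\le\gamma\to0$, which gives the first claim. The subtracted term above lies between $0$ and $s\gamma^2\le\gamma\int_0^s\gamma(t)\,dt$, so the third claim follows from \eqref{dasym}. On the support of the integrand in \eqref{F} we have $\mu\le se^{2\gamma}$, and therefore $|\log(\mu/s)|\ge e^{-2\gamma}|\mu-s|/s$. With the substitution $\mu=s+e^{2\gamma}y$ and with $n=|m-m'|$ we find
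\[
|F(r,m)-F(r,m')|\le e^{2\gamma}\int_{-n/2}^{n/2}\Big(\gamma-\frac{|y|}{2s}\Big)_+dy=e^{2\gamma}\max_{0\le t\le n}\Big(\gamma t-\frac{t^2}{8s}\Big).
\]
By the definition of $\gamma$ this is at most $e^{2\gamma}\omega(n)$.
\end{proof}

\section{Optimality}\label{optimal}
We perturb a radial dot by thin rings, each of which raises the angular momentum. We bound from below the term of the perturbation series in which the particle is scattered once by every ring. This gives a lower bound for complex perturbations. Baire's theorem and Proposition \ref{P} then produce a single real perturbation with a slowly decaying bound state.

\subsection{Perturbations of a radial dot}
We treat the electric case (e) and the magnetic case (m) together. Let $H_0$ be the Dirac operator, in the rotationally symmetric gauge, with the following fields, and let $M$ be the following matrix:
\begin{itemize}
\item[(e)] $b_0=0$, $V_0=\kappa\one_{\{r<1\}}$ with a small $\kappa\in(0,1)$, and $M=1$;
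\item[(m)] $b_0=-2\cdot\one_{\{r<1\}}$, $V_0=0$, and $M=-\sigma_2$.
\end{itemize}
By \eqref{polar}, $H_0$ is the direct sum over $m\in\Z+\frac12$ of the operators
\[
h_m=K_m+V_0\quad\text{in case (e)},\qquad h_m=K_m+\sigma_1(r^{-1}-r)_+\quad\text{in case (m)}.
\]
Multiplication by $e^{\ri n\theta}$ maps the channel $m$ to the channel $m+n$.

In both cases $H_0$ has a discrete eigenvalue $E_0\in(0,2)$. In case (m) this follows from \cite[Theorem 1(a)]{KS}, which asserts it whenever $V=0$, $b\le0$ and $b<0$ on an open set. In case (e) it follows by first order perturbation theory from the simple isolated eigenvalue $0$ of $K_{1/2}$.

Let $m_0$ be the largest $m$ with $E_0\in\sigma(h_m)$, and let $\psi_0$ be a real eigenfunction of $h_{m_0}$. It is unique up to a factor, because the Wronskian of two square integrable solutions vanishes. Let $2\eta$ be the distance from $E_0$ to the rest of $\sigma(H_0)$. For $m>m_0$ the operators $\cR_m:=(E_0-h_m)^{-1}$ are bounded uniformly in $m$.

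If $d=d_\lambda$ we put $\omega:=0$. If $d=d_\omega$ we put $\lambda(r):=\log(2+r)$. Let $X$ be the Banach space of complex functions $w$ on $\R^2$ that vanish for $r<1$ and satisfy
\[
\|w\|_X:=\esssup_{r\ge1}\sum_n\Big(1+\frac{|n|}r\Big)e^{\lambda(r)+\omega(n)}|\hat w(r,n)|<\infty .
\]
In the representation \eqref{polar} we set $H_w:=H_0+wM$. For real $w$ we have added the electric potential $w$ in case (e). In case (m) we have added the vector potential $w\,\bx/r$, whose curl is $-r^{-1}\partial_\theta w$. So for real $w$ the fields of $H_w$ are of the kind required in Theorem \ref{T4}.

For $\|w\|_X<\eta/2$ let
\[
P_w:=\frac1{2\pi\ri}\oint_{|z-E_0|=\eta}(z-H_w)^{-1}dz,\qquad\Xi_r(w):=\one_{\{|\bx|>r\}}P_wf,
\]
where $f$ is the multiple of $\one_{\{|\bx|<1\}}\psi_0$ for which $P_0f=\psi_0$. The map $\Xi_r$ is holomorphic in $w$. Proposition \ref{P} applies to $(z-H_w)^{-1}f$, with $R_0=1$, $b=0$ and the matrix potential corresponding to $wM$. Since $d$ is nondecreasing and $d(r)/r\to\infty$, it gives
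\begin{equation}\label{upper}
\|\Xi_r(w)\|\le C_\alpha e^{-\alpha d(r)},\qquad r\ge0,\quad\|w\|_X<\eta/2,\quad\alpha<1 .
\end{equation}

\subsection{Chains of rings}
Let $L$ be large. An \emph{$L$-chain} consists of radii $0=\rho_0<\rho_1<\dots<\rho_{K+1}\le r$ whose gaps $\ell_k:=\rho_{k+1}-\rho_k$ satisfy
\[
L\le\ell_0\le\ell_1\le\dots\le\ell_K .
\]
For $1\le k\le K$ let $m_k$ now denote an element of $\Z+\frac12$ nearest to $\rho_k\rho_{k+1}$, and put $n_k:=m_k-m_{k-1}$. Then $1\le n_k\le2\rho_k\ell_k+C$. The \emph{cost} of the chain is
\[
S:=\frac12\sum_{k=0}^K\ell_k^2+\sum_{k=1}^K\big(\lambda(\rho_k)+\omega(n_k)\big)+\int_{\rho_{K+1}}^{r+1}W_{m_K}(t)\,dt .
\]

\begin{lemma}\label{lower}
For every $\eps\in(0,\eta/2)$ there is $C_\eps$ such that, for all large $L$ and all $L$-chains,
\[
\sup_{\|w\|_X\le\eps}\|\Xi_r(w)\|\ge e^{-(1+C_\eps/L)S}.
\]
\end{lemma}

\begin{lemma}\label{chains}
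For every large $L$ there is a sequence of $L$-chains with $r\to\infty$ and $S\le(1+o(1))d(r)$.
\end{lemma}

Lemma \ref{lower} is proved in the next subsection, and Lemma \ref{chains} in Appendix \ref{appA}.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\eps_1:=\eta/10$, and let $Y$ be the set of real $w\in X$ with $\|w\|_X<\eps_1$. For $w\in Y$ the vector $P_wf$ is a finite sum of bound states of $H_w$ with energies in $(0,2)$. Suppose that none of these bound states, for any $w\in Y$, has the property stated in the theorem. Then $Y$ is the union of the relatively closed sets
\[
Y_N:=\big\{w\in Y:\ \|\Xi_r(w)\|\le Ne^{-(1+1/N)d(r)}\text{ for all }r\ge0\big\},\qquad N\in\N .
\]
By Baire's theorem some $Y_N$ contains a real ball. Let $w_*$ be its centre.

We use the two-constants theorem in the following form. Let $g$ be a holomorphic function on $\{|\xi|<2\}$ with values in a Hilbert space. If $\|g\|\le M_1$ everywhere and $\|g\|\le M_2$ on $[-\delta,\delta]$, then $\|g\|\le M_1^{1-\vartheta}M_2^\vartheta$ on $\{|\xi|\le1\}$, where $\vartheta\in(0,1)$ depends only on $\delta$.

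First take $g(\xi)=\Xi_r(w_*+\xi(w-w_*))$ with $w\in Y$, and evaluate at $\xi=1$. Using \eqref{upper} with $\alpha$ close to $1$, we find $\alpha_1>1$ and $C$ such that $\|\Xi_r(w)\|\le Ce^{-\alpha_1d(r)}$ for all $r$ and all $w\in Y$. Next take $g(\xi)=\Xi_r((w_1+\xi w_2)/2)$ with $w_1,w_2\in Y$, and evaluate at $\xi=\ri$. The norm of $X$ is invariant under complex conjugation, so we obtain $\alpha_2>1$ and $C$ with
\[
\|\Xi_r(w)\|\le Ce^{-\alpha_2d(r)},\qquad r\ge0,\quad\|w\|_X\le\eps:=\eps_1/3 .
\]
If $L$ is so large that $1+C_\eps/L<\alpha_2$, this contradicts Lemmas \ref{lower} and \ref{chains}.
\end{proof}

\subsection{Proof of Lemma \ref{lower}}
The constants $c,C>0$ below depend neither on $L$ nor on the chain. We will use that
\begin{equation}\label{action}
\int_\rho^{\rho'}|W_m(t)|\,dt\ge\tfrac12(\rho'-\rho)^2,\qquad0<\rho<\rho',\ m\in\R,
\end{equation}
with equality for $m=\rho\rho'$. To see this, integrate $W_m(t)\operatorname{sgn}(t-\sqrt{\rho\rho'})$. The terms containing $m$ cancel.

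\emph{Step 1: a Taylor coefficient.} Fix a nonzero $\chi\in C_0^\infty((-1,0);[0,1])$. Put $\chi_k:=\chi(\cdot-\rho_k)$ and $I_k:=[\rho_k-1,\rho_k]$. For $t_k\in\C$ with $|t_k|\le1$ let
\[
w:=\sum_{k=1}^Kt_kc_k\chi_ke^{\ri n_k\theta},\qquad c_k:=\frac{\eps}{4\ell_k}e^{-\lambda(\rho_k)-\omega(n_k)} .
\]
Then $\|w\|_X\le\eps$. We expand $(z-H_w)^{-1}f$ in a Neumann series. Since $w$ only raises $m$, every resolvent except the one acting directly on $f$ is holomorphic inside the contour. The coefficient of $t_1\cdots t_K$ in $P_wf$ is therefore $c_1\cdots c_K\psi_K$, placed in the channel $m_K$, where
\[
\psi_k:=\sum_\pi\cR\,\chi_{\pi(k)}M\cdots\cR\,\chi_{\pi(1)}M\,\psi_0 .
\]
The sum runs over the permutations of $\{1,\dots,k\}$, and the $j$-th resolvent from the right is $\cR_m$ with $m=m_0+n_{\pi(1)}+\dots+n_{\pi(j)}$. By Cauchy's inequality,
\begin{equation}\label{cauchy}
\sup_{\|w\|_X\le\eps}\|\Xi_r(w)\|\ge c_1\cdots c_K\,\|\psi_K\|_{L^2(r,\infty)} .
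\end{equation}
We put $a_k:=|\psi_k(\rho_{k+1})|$ for $0\le k\le K$.

\emph{Step 2: radial solutions.} Let $W$ be the coefficient of $\sigma_1$ in $h_{m_k}$, so that $W=W_{m_k}$ on $[1,\infty)$. A real solution $y=|y|(\cos\varphi,\sin\varphi)$ of $h_{m_k}y=E_0y$ satisfies
\begin{equation}\label{pruefer}
(\log|y|)'=-W\cos2\varphi,\qquad\varphi'=W\sin2\varphi-(E_0-V_0).
\end{equation}
For large $L$ we have $W\ge3$ on $[\rho_{k+1}-1,\infty)$, and $W\le2\ell_k$ on $[\rho_{k+1}-1,\rho_{k+1}+1]$. If $k\ge1$, then also $W\le-3$ on $(0,\rho_k]$, and $|W|\le2\ell_k$ on $I_k$.

On $[\rho_{k+1}-1,\infty)$ the interval $[0,\pi/6]$ is invariant under the backward flow of $\varphi$. By compactness there is a solution $y_k^\infty$ whose angle $\varphi_k^\infty$ stays in this interval on the whole half-line. On $[\rho_{k+1}-1,\rho_{k+1}+1]$ this angle satisfies $\varphi'\le4\ell_k\varphi-E_0$, whence
\begin{equation}\label{angle}
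\varphi_k^\infty\ge E_0\int_0^1e^{-4\ell_kt}\,dt\ge c/\ell_k\qquad\text{on }I_{k+1}.
\end{equation}
For $k\ge1$, the interval $[-\pi/6,\pi/6]$ is invariant under the forward flow on $(0,\rho_k]$. In case (m) the same is true of $[-\pi/6,0]$. So there is a solution $y_k^0$ with $|\varphi_k^0|\le\pi/6$ on $(0,\rho_k]$, and with $\varphi_k^0\le0$ there in case (m).

On these intervals $\log|y_k^\infty|$ decreases and $\log|y_k^0|$ increases, both at a rate of at least $|W|/2$. So $y_k^\infty$ is square integrable at infinity and $y_k^0$ is square integrable at zero. For $k\geq1$ both endpoints are in the limit point case. Hence, for $g$ supported in $(0,\rho_k]$,
\begin{equation}\label{radialgreen}
\cR_{m_k}g=\pm\frac{\sps{y_k^0}{g}}{\det(y_k^0,y_k^\infty)}\,y_k^\infty\qquad\text{on }[\rho_k,\infty).
\end{equation}
In particular $\psi_k$ is a multiple of $y_k^\infty$ to the right of $\rho_k$. This is also true for $k=0$.

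For $k\ge1$ we normalize both solutions to have length one at $\rho_k-1$. Then $|\det(y_k^0,y_k^\infty)|\le1$. We have $|(\log|y|)'|\le|W|$ everywhere. The equality case in \eqref{action}, and a direct integration for $k=0$, therefore give
\begin{equation}\label{gronwall}
|y_k^\infty(\rho_{k+1})|\ge e^{-\ell_k^2/2-C\ell_k}\quad(k\ge1),\qquad a_0\ge e^{-\ell_0^2/2-C\ell_0}.
\end{equation}

\emph{Step 3: crossing a gap.} For $1\le p<q$ put $\nu(p,q)=\nu(q,p):=\prod_{l=p}^{q-1}e^{-\ell_l^2/5}$. We claim that, for large $L$,
\begin{equation}\label{cross}
\begin{aligned}
\|\one_{I_p}\psi_i\|&\le a_i\,\nu(i+1,p)&&\text{for }p>i+1,\\
\|\one_{I_p}y_k^0\|&\le\nu(p,k)&&\text{for }p<k,\\
\|\one_{I_q}\cR_m\one_{I_p}\|&\le\nu(p,q)&&\text{for }p\ne q,\ m>m_0 .
\end{aligned}
\end{equation}
By \eqref{action}, for any fixed $C$, large $L$, $p<q$ and all $m$,
\[
C\exp\Big(-\frac12\int_{\rho_p}^{\rho_q-1}|W_m|\Big)\le C\prod_{l=p}^{q-1}e^{-(\ell_l-1)^2/4}\le\nu(p,q).
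\]
The first two bounds in \eqref{cross} now follow from Step 2. For the third we may assume $p<q$, since $\cR_m$ is self-adjoint. Let $g$ be supported in $I_p$. We use Lemma \ref{radial} with $\alpha=1/2$ and with the bounded function $F$ given by $F(\rho_p)=0$ and $F'=\frac12|W_m|\one_{[\rho_p,\rho_q-1]}$. We apply it to $\zeta\cR_mg$, where $\zeta$ rises from $0$ to $1$ on $[R_1,R_1+1]$. A cutoff at infinity is harmless because $F$ is bounded. For $L\ge R_1+2$ we obtain
\[
\|e^F\zeta\cR_mg\|\le C(\|g\|+\|\cR_mg\|)\le C\|g\|,
\]
which proves the third bound.

\emph{Step 4: the increasing order dominates.} By \eqref{radialgreen} and \eqref{gronwall}, for $k\ge1$,
\[
a_k\ge e^{-\ell_k^2/2-C\ell_k}\Big|\sum_\pi\sps{y_k^0}{\chi_{\pi(k)}M\,\cR\cdots\cR\,\chi_{\pi(1)}M\psi_0}\Big| .
\]
We group the permutations according to the largest $i\in\{0,\dots,k-1\}$ for which $\pi$ maps $\{1,\dots,i\}$ to itself. Within a group, summation over $\pi(1),\dots,\pi(i)$ produces $\psi_i$.

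The group $i=k-1$ contributes $\sps{y_k^0}{\chi_kM\psi_{k-1}}$. On $I_k$ we have $|y_k^0|\ge1$ and $|\psi_{k-1}|\ge a_{k-1}$. Up to a constant phase, the integrand equals $\chi_k|y_k^0||\psi_{k-1}|$ times $\cos(\varphi_{k-1}^\infty-\varphi_k^0)$ in case (e), and times $\sin(\varphi_{k-1}^\infty-\varphi_k^0)$ in case (m). By Step 2 and \eqref{angle}, this contribution has modulus at least $c\,a_{k-1}/\ell_{k-1}$.

Now let $i\le k-2$, and consider the walk
\[
i+1,\ \pi(i+1),\ \pi(i+2),\ \dots,\ \pi(k),\ k .
\]
By the maximality of $i$, consecutive entries are distinct. For $i<l<k$ the walk passes between $l$ and $l+1$ an odd number of times. A single passage would mean that $\pi$ preserves $\{1,\dots,l\}$, so there are at least three passages.

There are at most $4^N$ walks of total length $N$ with a given starting point. Indeed, it suffices to record the direction of each unit step and whether the walk stops after it. With $j:=k-1-i$, the bounds \eqref{cross} show that the group $i$ contributes at most
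\[
a_i\prod_{l=i+1}^{k-1}e^{-3\ell_l^2/5}\sum_{N\ge3j}4^Ne^{-(N-3j)L^2/5}\le2a_i\prod_{l=i+1}^{k-1}\big(64\,e^{-3\ell_l^2/5}\big).
\]
Altogether,
\begin{equation}\label{renewal}
a_k\ge e^{-\ell_k^2/2-C\ell_k}\Big(\frac{c\,a_{k-1}}{\ell_{k-1}}-2\sum_{i=0}^{k-2}a_i\prod_{l=i+1}^{k-1}\big(64\,e^{-3\ell_l^2/5}\big)\Big).
\end{equation}

Choose $C_1$ such that $\frac{c}{2\ell}e^{-C\ell}\ge e^{-C_1\ell}$ for all $\ell\ge1$. We show by induction that
\begin{equation}\label{induction}
a_k\ge e^{-\ell_k^2/2-C_1\ell_k}a_{k-1},\qquad1\le k\le K .
\end{equation}
Suppose that this holds for all smaller indices. For large $L$ the subtracted sum in \eqref{renewal}, which is empty for $k=1$, is then at most
\[
2a_{k-1}\sum_{i=0}^{k-2}\prod_{l=i+1}^{k-1}e^{-\ell_l^2/20}\le4e^{-\ell_{k-1}^2/20}a_{k-1}\le\frac{c\,a_{k-1}}{2\ell_{k-1}} .
\]
Since $\ell_{k-1}\le\ell_k$, we obtain \eqref{induction}.

\emph{Step 5: conclusion.} By Step 2,
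\[
\|\psi_K\|_{L^2(r,\infty)}\ge|\psi_K(r+1)|\ge a_K\exp\Big(-\int_{\rho_{K+1}}^{r+1}W_{m_K}\Big).
\]
We combine this with \eqref{gronwall}, \eqref{induction} and the definition of $c_k$. The right side of \eqref{cauchy} is then at least $\exp(-S-C_\eps'\sum_k\ell_k)$. As $\sum_k\ell_k\le2S/L$, the lemma follows. \qed

\appendix
\section{Proof of Lemma \ref{chains}}\label{appA}
Here $L$ is fixed. If $r=\rho_{K+1}$, the integral in $S$ is at most $2\ell_K$.

\emph{The case $d=d_\lambda$.} Among the configurations in \eqref{dlambda} with value at most $d(r)+1$, take one with the least $K$. Rearranging its gaps in nondecreasing order moves no point to the right, so we may assume that the gaps are ordered. Deleting $\rho_k$, $1\le k\le K$, changes the value by $\ell_{k-1}\ell_k-\lambda(\rho_k)$. By minimality, $\ell_k^2\ge\ell_{k-1}\ell_k>\lambda(\rho_k)$. Hence the gaps shorter than $L$ fill an initial interval whose length is bounded independently of $r$.

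For large $r$ we remove these gaps and add their total length to the last gap. The remaining interior points do not move to the right. Since $\ell_K=O(\sqrt{d(r)})$, we obtain an $L$-chain with $S\le d(r)+O(\sqrt{d(r)})$.

\emph{The case $d=d_\omega$ with $\tau:=\tau_\omega>0$.} Take $\rho_k=Lk^2$ and $r=e^\tau\rho_{K+1}$, and let $K\to\infty$. The sums of $\ell_k^2$ and of $\lambda(\rho_k)$ are $O(K^3)=o(r^2)$. Since $n_k\to\infty$, we have $\sum_k\omega(n_k)=\tau m_K+o(r^2)$. The integral in $S$ equals
\[
\tfrac12(1-e^{-2\tau})r^2-\tau m_K+o(r^2).
\]
By \eqref{dasym}, $S\sim d_\omega(r)$.

\emph{The case $d=d_\omega$ with $\tau_\omega=0$.} Since $\gamma(s)\to0$, the infimum defining $\gamma(s)$ is attained for large $s$ at some $t(s)$, and $t(s)\to\infty$. Adding the minimality inequalities for two values of $s$ shows that $t(s)$ is nondecreasing. The minimizer $\ell(\rho):=t(\rho^2)/(2\rho)$ in \eqref{Gamma} satisfies
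\[
\tfrac12\ell(\rho)^2=\omega(t)-t\omega'(t),\qquad t=t(\rho^2).
\]
By concavity the right side is nondecreasing in $t$. It is at least $\omega(t')-t'\omega'(t)$ for every $t'>0$, and $\omega'(t)\to0$, so it tends to infinity. Thus $\ell(\rho)$ is nondecreasing and unbounded. We set $\ell(\rho):=0$ for the remaining small $\rho$.

Define $\rho_1:=L$, $\ell_k:=\max\{L,\ell(\rho_k)\}$ for $k\ge1$, and $r:=\rho_{K+1}$. For large $k$,
\[
\tfrac12\ell_k^2+\omega(2\rho_k\ell_k)=\ell_k\Gamma(\rho_k)\le\int_{\rho_k}^{\rho_{k+1}}\Gamma(\rho)\,d\rho .
\]
Moreover, $\omega(n_k)\le\omega(2\rho_k\ell_k)+C$ and $C+\lambda(\rho_k)=o(\omega(\rho_k))$. Summing over $k$ and using \eqref{dasym}, we get $S\le(1+o(1))d_\omega(r)$ as $K\to\infty$. \qed

\section{The examples in Remark \ref{examples}}\label{appB}
We keep $B_0=2$. Fix $\rho_1$ with $\lambda(\rho_1)>0$ and take $\rho_{k+1}=\min\{r,\rho_k+\sqrt{2\lambda(\rho_k)}\}$ in \eqref{dlambda}. For every envelope this gives
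\begin{equation}\label{dupper}
d_\lambda(r)\le\int_0^r\sqrt{2\lambda(t)}\,dt+2\lambda(r)+C .
\end{equation}

Let $\lambda$ be one of the first two examples, and let $\alpha<1$. Choose $\eps>0$ such that $\lambda((1-\eps)t)\ge\alpha^2\lambda(t)$ for large $t$. Consider a step from $\rho$ to a large $\rho'$. If $\rho\ge(1-\eps)\rho'$, then
\[
\lambda(\rho)+\tfrac12(\rho'-\rho)^2\ge(\rho'-\rho)\sqrt{2\lambda(\rho)}\ge\alpha\int_\rho^{\rho'}\sqrt{2\lambda(t)}\,dt .
\]
Otherwise $\frac12(\rho'-\rho)^2\ge\frac\eps2\rho'(\rho'-\rho)$, which alone exceeds the integral because $\lambda(t)=o(t^2)$. Together with \eqref{dupper} this shows that $d_\lambda(r)\sim\int_0^r\sqrt{2\lambda(t)}\,dt$.

For $\lambda(r)=\delta r^2$, the minimum in \eqref{dlambda} at fixed $K$ is $\kappa_Kr^2$, where $\kappa_0=1/2$ and $\kappa_{K+1}^{-1}=(\kappa_K+\delta)^{-1}+2$. This sequence decreases to the positive root of $\kappa^2+\delta\kappa=\delta/2$. Undoing the dilation gives the formulas in Remark \ref{examples}.

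\end{document}
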